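\documentclass[a4paper,11pt]{article}
\title{Large Equilateral Sets in finite dimensional\\ Polyhedral Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{claim}{\underline{Claim}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $n$-dimensional subspace of $\ell_\infty^M$ contains
an equilateral set of at least $\exp(cn/\log^2(4M/n))$ unit vectors. In
particular Petty's conjecture holds for every norm whose unit ball is a
polytope with at most $\exp(c\sqrt{n/\log n})$ facets; it was known up to
about $4n/3$ pairs of facets. For the sets we construct, whose common
distance is $2$, the power of the logarithm cannot be lowered.
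\end{abstract}

\section*{Introduction}

Let $X$ be a real normed space and $\lambda>0$. A set $S\subseteq X$ is
$\lambda$-equilateral if any two of its points are at distance $\lambda$.
For $\dim X<\infty$ we write $e(X)$ for the largest size of an equilateral
set in $X$. The central problem on these sets is Petty's conjecture
\cite{Pe} that $e(X)\ge\dim X+1$.

Mercourakis and Vassiliadis \cite{MV} showed that an isomorphic copy of
$c_0$ forces an infinite equilateral set, and asked how large a
$2$-equilateral subset of the unit sphere of $C(K)$ can be. Here we study
this question for \emph{arbitrary subspaces} of $C(K)$ with $K$ finite,
that is, for subspaces of $\ell_\infty^M$. Up to isometry these are the
spaces whose unit ball is a polytope with at most $2M$ facets. By
approximation, Petty's conjecture for these spaces, with $M$ unrestricted,
is equivalent to the full conjecture (see \cite{Ko},\cite{Fr}).

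We show that the unit sphere of an $n$-dimensional subspace of
$\ell_\infty^M$ contains a $2$-equilateral set of size
$\exp(cn/\log^2(4M/n))$ (Th.1). This is exponential in $n$ when $M=O(n)$,
and it proves Petty's conjecture for all polytopes with at most
$\exp(c\sqrt{n/\log n})$ facets (Cor.1). The same argument produces large
isometric quotients $\ell_\infty^r$ (Th.2), and hence equilateral sets of
nearly linear size when the ball has polynomially many \emph{vertices}
(Cor.2). Finally we show that, for $2$-equilateral subsets of the sphere,
the exponent in Theorem 1 is optimal up to a power of $\log n$ (Th.3).
We do not settle Petty's conjecture for general norms.

The proof combines two ideas from other subjects. One is the halving
argument of learning theory (\cite{Li},\cite{AHHM}). The other is the
Morse-theoretic method by which Frick, Hosseini, Myzelev, Narnapatti and
Vasileuski \cite{FHMNV} recently proved a topological form of the
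Figiel--Lindenstrauss--Milman inequality \cite{FLM}. We prove the versions
that we need in full; Remarks 1 compares our statements with those of
\cite{FHMNV}.

We write $B_X$ and $S_X$ for the unit ball and the unit sphere, $[M]$ for
$\{1,\dots,M\}$, and $x(a)$ for the coordinates of $x\in\ell_\infty^M$.
Logarithms are natural unless a base is shown, and $c,C$ denote positive
absolute constants.

\section*{Equilateral sets and sign covers in polyhedral spaces}

Petty's conjecture is known for $\dim X\le5$ (\cite{Pe},\cite{Ma},\cite{Ya};
dimension five was obtained independently by Chalmers, see \cite{Ya}).
Swanepoel and Villa \cite{SV} proved it for spaces within Banach--Mazur
distance $\frac32$ of $\ell_\infty^n$, and obtained the general bound
$e(X)\ge\exp(c\sqrt{\log n})$, where $n=\dim X$.

For subspaces of $\ell_\infty^M$, Kobos \cite{Ko} found exponentially large
equilateral sets in hyperplanes. Frankl \cite{Fr} did so for codimension
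up to $cn/\log n$, and proved Petty's conjecture for
$M\le\frac43n-o(n)$. Her bounds are polynomial in $n$ when the codimension
is proportional to $n$, and give no information when $M\ge2n$.

From now on $X$ is a subspace of $\ell_\infty^M$ of dimension $n\ge1$. For
$x\in B_X$ we put $I(x)=\{a\in[M]:|x(a)|=1\}$. Two points of $B_X$ are at
distance $2$ exactly when some coordinate equals $1$ at one of them and
$-1$ at the other.

\begin{defn}
A set $H\subseteq\{-1,1\}^M$ is a \underline{sign cover} of $X$ if for
every $x\in B_X$ there is $h\in H$ with $h(a)=x(a)$ for all $a\in I(x)$.
\end{defn}

A sign cover has at least two elements, since no $h$ serves both a unit
vector and its negative. We shall see that a space without large
equilateral sets has a small sign cover, and then that small sign covers
are impossible for a topological reason.

For $A\subseteq B_X$, $a\in[M]$ and $\varepsilon=\pm1$ let
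$A(a,\varepsilon)=\{x\in A:x(a)=\varepsilon\}$.

\begin{defn}
A function $\mu$ from the subsets of $B_X$ to the non-negative integers is
a \underline{splitting function} if $\mu(A)\ge1$ for $A\ne\emptyset$ and
\[
\mu(A(a,1))+\mu(A(a,-1))\le\mu(A)
\qquad\text{for all }A\subseteq B_X,\ a\in[M].
\]
\end{defn}

\noindent\textbf{Examples} (1) Let $\mu_1(A)$ be the largest size of a
$2$-equilateral subset of $A$; it is finite since $B_X$ is compact. Every
point of $A(a,1)$ is at distance $2$ from every point of $A(a,-1)$. So the
union of a $2$-equilateral subset of each is $2$-equilateral, and $\mu_1$
is a splitting function.

(2) Say that $A$ \emph{shatters} $\sigma\subseteq[M]$ if every element of
$\{-1,1\}^\sigma$ is the restriction to $\sigma$ of a point of $A$. Let
$\mu_2(A)$ be the number of sets shattered by $A$. A nonempty $A$ shatters
$\emptyset$. If $\sigma$ is shattered by one of the sets $A(a,\pm1)$, then
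$a\notin\sigma$ and $A$ shatters $\sigma$. If it is shattered by both, then
$A$ also shatters $\sigma\cup\{a\}$. Hence $\mu_2$ is a splitting function.
(This count goes back to Pajor \cite{Pa}.)

\medskip
The next proposition is the halving argument. For $\mu_2$ it is the
argument of Alon, Hanneke, Holzman and Moran \cite{AHHM}.

\begin{prop}
Let $\mu$ be a splitting function and $L=\lfloor\log_2\mu(B_X)\rfloor$.
Then $X$ has a sign cover $H$ with $|H|\le\sum_{j=0}^L\binom Mj$.
\end{prop}

\begin{proof}
To each $J\subseteq[M]$ we attach $h_J\in\{-1,1\}^M$ by the following
recursion. Start with $A_0=B_X$. At step $a=1,\dots,M$ let $\varepsilon_a$
be the sign for which $\mu(A_{a-1}(a,\varepsilon_a))$ is larger, with
$\varepsilon_a=1$ in case of equality. Then put
\begin{align*}
h_J(a)&=\varepsilon_a, & A_a&=A_{a-1} &&\text{if }a\notin J,\\
h_J(a)&=-\varepsilon_a, & A_a&=A_{a-1}(a,-\varepsilon_a) &&\text{if }a\in J.
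\end{align*}
In the second case $\mu(A_a)\le\frac12\mu(A_{a-1})$. Note that
$\varepsilon_a$ depends only on $J\cap[a-1]$.

Given $x\in B_X$, define $J$ step by step, placing $a$ in $J$ exactly when
$x(a)=-\varepsilon_a$. Then $h_J(a)=x(a)$ for all $a\in I(x)$, and
$x\in A_a$ for all $a$. Thus $1\le\mu(A_M)\le2^{-|J|}\mu(B_X)$, so that
$|J|\le L$. Therefore $H=\{h_J:|J|\le L\}$ is a sign cover.
\end{proof}

We now bound sign covers from below. As in \cite{FHMNV}, the indices of a
Morse function are controlled by the trace of a matrix. The parameter $t$
will allow us to replace $\log M$ by $\log(4M/n)$.

\begin{prop}
If $H$ is a sign cover of $X$, then for every integer $1\le t\le n$
\[
n-t\le4\,\log|H|\,\log\frac{2M}{t}.
\]
\end{prop}

\begin{proof}
Let $V=[M]\times\{-1,1\}$ and let $\Delta$ be the simplex of probability
vectors on $V$, with the isometric involution
$(\tau y)(a,\varepsilon)=y(a,-\varepsilon)$. For $h\in H$ put
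$\ell_h(y)=\sum_{a=1}^M y(a,h(a))$.

\begin{claim}
There is a continuous map $\varphi:S^{n-t}\to\Delta$ with
$\varphi(-u)=\tau\varphi(u)$ such that every $y$ in its image satisfies
$\max_{h\in H}\ell_h(y)=1$ and $\max_{v\in V}y(v)\le1/t$.
\end{claim}

\underline{Proof of the Claim:} Let $\Sigma$ be the union of the faces of
$B_X$ of dimension at most $n-t$. It is the $(n-t)$-skeleton of a cell
decomposition of the $(n-1)$-sphere $S_X$, so every map $S^j\to\Sigma$ with
$j<n-t$ is null-homotopic. An odd map $S^j\to\Sigma$ with $j<n-t$ therefore
extends over the upper hemisphere of $S^{j+1}$, and then by symmetry to an
odd map on $S^{j+1}$. Starting from two opposite vertices we obtain a
continuous odd map $g:S^{n-t}\to\Sigma$.

If $x\in B_X$, then $x\pm z\in B_X$ for every small $z\in X$ vanishing on
$I(x)$. So every face containing $x$ has dimension at least $n-|I(x)|$.
Consequently $|I(x)|\ge t$ for $x\in\Sigma$.

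There is $0<\delta<1$ with the following property: for every $x\in B_X$
there is $x'\in B_X$ such that $x'(a)=\operatorname{sgn}x(a)$ whenever
$|x(a)|>1-\delta$. Otherwise take counterexamples $x_k$ for $\delta_k\to0$.
Along a subsequence they converge, and the set of coordinates concerned and
their signs do not depend on $k$. The limit then serves as $x'$, a
contradiction.

For $x\in\Sigma$ put
\[
w_x(a,\varepsilon)=\max\{\varepsilon x(a)-1+\delta,\,0\},\qquad
y_x=\frac{w_x}{\sum_{v\in V}w_x(v)}.
\]
The entries of $w_x$ lie in $[0,\delta]$ and at least $t$ of them equal
$\delta$. So $y_x$ is well defined and continuous in $x$, its entries are
at most $1/t$, and $y_{-x}=\tau y_x$. If $h\in H$ agrees with $x'$ on
$I(x')$, then $y_x$ is supported on the pairs $(a,h(a))$, that is,
$\ell_h(y_x)=1$. The map $\varphi(u)=y_{g(u)}$ proves the Claim.

\medskip
Fix $\alpha>4$, set
\[
p=\alpha\log|H|,\qquad \kappa=\frac1{\alpha\log(2M/t)},
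\]
and consider the continuous function on $\Delta$ given by
\[
\Phi(y)=\frac1p\log\sum_{h\in H}
\frac{e^{p\ell_h(y)}+e^{p\ell_h(\tau y)}}2
-\kappa\sum_{v\in V}y(v)\log y(v).
\]
It is $\tau$-invariant. If $y$ lies in the image of $\varphi$, then so does
$\tau y$, and the entropy of $y$ is at least $\log t$. Hence
\begin{equation}\label{high}
\Phi(y)\ge1+\kappa\log t\qquad\text{for }y\in\varphi(S^{n-t}).
\end{equation}
If $\tau y=y$, then $\ell_h(y)=\frac12$ for all $h$. Hence
\begin{equation}\label{low}
\Phi(y)\le\frac12+\frac{\log|H|}p+\kappa\log2M
=\frac12+\frac2\alpha+\kappa\log t\qquad\text{for }\tau y=y.
\end{equation}
Since $\alpha>4$, the bound in \eqref{low} is smaller than that in
\eqref{high}.

Next we examine the Hessian at a point $y$ of the open simplex
$\Delta^\circ$. Each of the forms $\ell_h$ and $\ell_h\circ\tau$ has a
coefficient vector in $\{0,1\}^V$. Choose one of these forms $\ell$ at
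random, with probability proportional to $e^{p\ell(y)}$, and let $Q$ be the
covariance matrix of its coefficient vector. Then $Q$ is positive
semidefinite and its diagonal entries are at most $\frac14$. With
$D=\operatorname{diag}(y(v))_{v\in V}$, the Hessian of $\Phi$ is the
restriction of
\[
pQ-\kappa D^{-1}
\]
to the tangent space of $\Delta$. If this form is non-negative on a
subspace of dimension $j$, then the positive semidefinite matrix
$\frac p\kappa D^{1/2}QD^{1/2}$ has at least $j$ eigenvalues $\ge1$. Its
trace is $\frac p\kappa\sum_vy(v)Q_{vv}\le\frac p{4\kappa}$. So at every
point of $\Delta^\circ$ the Hessian of $\Phi$ has at most
\[
m=\Big\lfloor\frac p{4\kappa}\Big\rfloor
\le\frac{\alpha^2}4\,\log|H|\,\log\frac{2M}t
\]
non-negative eigenvalues.

It remains to prove that $n-t\le m$; letting $\alpha\to4$ then gives the
proposition. Mix $\varphi$ with a small multiple of the uniform probability
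vector, to get an equivariant map $\varphi':S^{n-t}\to\Delta^\circ$ on
whose image $\Phi$ still exceeds the bound in \eqref{low}. On
$\Delta^\circ$ put
\[
\Psi(y)=\Phi(y)+\rho\sum_{v\in V}\log y(v),
\]
with $\rho>0$ so small that $\Psi$ also exceeds this bound on the image of
$\varphi'$. The added term is $\tau$-invariant, negative and concave, and
it tends to $-\infty$ at the boundary of $\Delta$. Thus the superlevel sets
of $\Psi$ are compact, its Hessian has at most $m$ non-negative
eigenvalues, and \eqref{low} holds for $\Psi$. By Sard's theorem there is a
regular value $b$ such that $\{\Psi\ge b\}$ contains the image of
$\varphi'$ and no fixed point of $\tau$.

The quotient $W=\{\Psi\ge b\}/\tau$ is a compact manifold with boundary,
with the flat metric inherited from $\Delta$. The function $\Psi$ descends
to $W$ and has no critical points near $\partial W$. By a $C^2$-small
perturbation, compactly supported in the interior of $W$, we make it a
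Morse function that is still $>b$ in the interior. By compactness its
Hessian still has at most $m$ non-negative eigenvalues at each point. Hence
all critical points of $-\Psi$ have index at most $m$. By Morse theory
(\cite{Mi}, \S3) the sublevel set $W=\{-\Psi\le-b\}$ has the homotopy type
of a CW complex with one $j$-cell for each critical point of index $j$.
Therefore $H^j(W;\mathbb Z_2)=0$ for $j>m$.

We may assume $n-t\ge1$. Let $w\in H^1(W;\mathbb Z_2)$ be the class of the
double cover $\{\Psi\ge b\}\to W$. The equivariant map $\varphi'$ induces a
map $\R P^{n-t}\to W$ which pulls $w$ back to the generator of
$H^1(\R P^{n-t};\mathbb Z_2)$. The $(n-t)$-th power of this generator is
nonzero. So $w^{n-t}\ne0$, and $n-t\le m$.
\end{proof}

\begin{prop}
Every splitting function $\mu$ satisfies
\[
\log_2\mu(B_X)\ge\max\Big\{\frac{n-1}{4\log^2(2M)},\
\frac n{169\log^2(4M/n)}\Big\}.
\]
\end{prop}

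\begin{proof}
Take $L$ and $H$ from Proposition 1. Since $|H|\ge2$ we have $L\ge1$. If
$L\ge n$ there is nothing to prove, so let $1\le L<n\le M$. We have
$|H|\le(M+1)^L\le(2M)^L$, and Proposition 2 with $t=1$ gives
$n-1\le4L\log^2(2M)$. This is the first bound.

For the second put $t=\lceil n/2\rceil$, $s=\log(4M/n)$ and $u=n/L$. Then
$n-t\ge n/3$, $\log(2M/t)\le s$ and
\[
\log|H|\le L\log(eM/L)\le L(s+\log u)\le L(s+\sqrt u).
\]
Proposition 2 gives $u\le12s(s+\sqrt u)$, that is,
$\sqrt u(\sqrt u-12s)\le12s^2$. Hence $\sqrt u\le13s$, which means
$L\ge n/(169s^2)$.
\end{proof}

We arrive at the main result.

\begin{theo}
Let $X$ be an $n$-dimensional normed space whose unit ball is a polytope
with at most $2M$ facets. Then $S_X$ contains a $2$-equilateral set $S$
with
\[
\log_2|S|\ge\max\Big\{\frac{n-1}{4\log^2(2M)},\
\frac n{169\log^2(4M/n)}\Big\}.
\]
\end{theo}

\begin{proof}
The facet functionals embed $X$ isometrically in $\ell_\infty^M$. Apply
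Proposition 3 to the function $\mu_1$ of Example (1). A largest
$2$-equilateral subset of $B_X$ has at least two points, so it lies in
$S_X$.
\end{proof}

\begin{cor}
If the unit ball of an $n$-dimensional normed space $X$ is a polytope with
at most
\[
\exp\Big(\frac12\sqrt{\frac{n-1}{\log_2(n+1)}}\,\Big)
\]
facets, then $e(X)\ge n+1$.
\end{cor}

\begin{proof}
The first bound of Theorem 1 gives $\log_2|S|\ge\log_2(n+1)$.
\end{proof}

\underline{Notes:} (1) For each fixed $K$, every $n$-dimensional subspace
of $\ell_\infty^{M}$ with $M\le Kn$ has $e(X)\ge2^{c(K)n}$. Apart from the
value of $c(K)>0$ this is best possible, since $e(X)\le2^n$ always
\cite{Pe}.

(2) Theorem 1 also gives Petty's conjecture for every space $Z$, polyhedral
or not, that contains $X$ isometrically and has $\dim Z<|S|$.

(3) Corollary 1 is a statement about large $n$. In low dimensions the
estimates of \cite{Ko} and \cite{Fr} are better.

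\medskip
The second splitting function yields an isometric statement on the linear
structure of $X$. For isomorphic results of this kind see \cite{Pa} and
\cite{MeV}.

\begin{theo}
Let $X$ be an $n$-dimensional subspace of $\ell_\infty^M$. There is a set
$\sigma\subseteq[M]$ with $|\sigma|\ge cn/\log^3(4M/n)$ such that the
restriction map $x\mapsto x|_\sigma$ sends $B_X$ onto $[-1,1]^\sigma$. In
particular $\ell_\infty^{|\sigma|}$ is isometric to a quotient of $X$.
\end{theo}

\begin{proof}
Let $\sigma$ be a largest set shattered by $B_X$ and $r=|\sigma|$; clearly
$r\ge1$. By convexity $B_X$ is mapped onto $[-1,1]^\sigma$. We have
$\mu_2(B_X)\le\sum_{j\le r}\binom Mj\le(eM/r)^r$. With $s=\log(4M/n)$ and
$u=n/r$, Proposition 3 gives
\[
u\le\frac{169}{\log2}\,s^2(s+\log u)\le244\,s^2(s+2u^{1/3}).
\]
So $v=u^{1/3}/s$ satisfies $v^3\le244(1+2v)$, whence $v\le23$ and
$r\ge n/(23s)^3$.
\end{proof}

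\begin{cor}
Let $Y$ be an $n$-dimensional normed space with unit ball
$\operatorname{conv}\{\pm v_1,\dots,\pm v_M\}$. Then some
$r\ge cn/\log^3(4M/n)$ of the vectors $v_a$ are isometrically equivalent to
the unit vector basis of $\ell_1^r$, and $e(Y)\ge2r$.
\end{cor}

\begin{proof}
Embed $X=Y^*$ isometrically in $\ell_\infty^M$ by $x\mapsto(x(v_a))_a$ and
take $\sigma$ from Theorem 2. Every choice of signs on $\sigma$ is realized
by a functional in $B_{Y^*}$, so
$\|\sum_{a\in\sigma}\beta_av_a\|=\sum_{a\in\sigma}|\beta_a|$ for all
scalars $\beta_a$. The set $\{\pm v_a:a\in\sigma\}$ is $2$-equilateral.
\end{proof}

\noindent\textbf{Remarks 1} (1) It is proved in \cite{FHMNV} that a
simplicial complex with a free involution, $v$ vertices and $f$ maximal
faces has $\mathbb Z_2$-index $O(\log v\log f)$. Up to the constant, the
case $t=1$ of Proposition 2 follows from this inequality and the Claim.

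(2) The same paper bounds the index of the sign complex of a partial sign
matrix with $M$ columns and VC dimension $r$ by $O(r\log^3M)$. Applied to
the sign patterns of the faces of $B_X$, this would give Theorem 2 with
$\log(2M)$ in place of $\log(4M/n)$, and so the weaker estimate
$e(X)\ge\exp(cn/\log^3(2M))$. We have not seen these consequences recorded.
Halving the equilateral number itself saves one logarithm, which by
Theorem 3 below is all that can be saved. The parameter $t$ removes the
logarithms altogether when $M=O(n)$.

\medskip
To show that Theorem 1 is nearly sharp we use a result of Adiprasito,
Avvakumov and Karasev (\cite{AAK}, Th.2.1). For every $d$ there is a
centrally symmetric $d$-dimensional polytope with at most
$\exp((\frac12+o(1))\sqrt d\log d)$ vertices such that, for each vertex
$v$, every facet containing $v$ is disjoint from every facet containing
$-v$.

\begin{theo}
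Let $d,k\ge1$ and $n=dk$. There is an $n$-dimensional subspace $X$ of
$\ell_\infty^M$, with
\[
2M\le k\exp\big((\tfrac12+o(1))\sqrt d\log d\big)\qquad(d\to\infty),
\]
such that every $2$-equilateral subset of $B_X$ has at most $(n+1)^k$
points.
\end{theo}

\begin{proof}
Let $\pm v_1,\dots,\pm v_N$ be the vertices of the polytope above, and let
$Y$ be $\R^d$ embedded in $\ell_\infty^N$ by $x(a)=\langle v_a,x\rangle$.
We first check:
\begin{itemize}
\item[$(*)$] if $x,x'\in B_Y$ and $x(a)=x'(a)=\varepsilon\in\{-1,1\}$ for
some $a$, then $\|x-x'\|<2$.
\end{itemize}
Otherwise we may assume $x(b)=1$ and $x'(b)=-1$ for some $b$. Then
$\varepsilon v_a$ lies in a facet containing $v_b$ and in a facet
containing $-v_b$, which is impossible.

By compactness $(*)$ survives a small perturbation of $v_1,\dots,v_N$. If
$d+1$ equations $\langle v_a,x\rangle=\varepsilon_a$, with distinct indices
$a$ and $\varepsilon_a=\pm1$, have a common solution, then the determinant
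with rows $(v_a,\varepsilon_a)$ vanishes. This determinant is a nonzero
polynomial in the $v_a$. So after a generic small perturbation we have both
$(*)$ and $|I(x)|\le d$ for all $x\in B_Y$.

Let $X$ be the $\ell_\infty$-sum of $k$ copies of $Y$, so that $M=kN$. Say
that a set $S\subseteq B_X$ \emph{uses} a summand if the components of two
of its points in that summand are at distance $2$. We show by induction on
$j\le k$ that a $2$-equilateral set $S\subseteq B_X$ using at most $j$
summands has at most $(n+1)^j$ points. This is clear for $j=0$. For $j\ge1$
fix $x\in S$. Every other point of $S$ lies in $S(a,-x(a))$ for some
$a\in I(x)$. If this set is nonempty, then $S$ uses the summand to which
$a$ belongs, whereas by $(*)$ the set $S(a,-x(a))$ does not. As
$|I(x)|\le dk=n$, we get $|S|\le1+n(n+1)^{j-1}\le(n+1)^j$.
\end{proof}

\noindent\textbf{Remarks 2} (1) In Theorem 3, for $n\ge2$, we have
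$\log(2M)\le C\sqrt d\log n$. So every $2$-equilateral set $S\subseteq S_X$
satisfies
\[
\log|S|\le\frac nd\log(n+1)\le\frac{Cn\log^3n}{\log^2(2M)}.
\]
In particular the exponent $2$ in Theorem 1 cannot be replaced by a smaller
number.

(2) Theorems 1 and 3 locate a threshold. For fixed $\eta>0$, a ball with at
most $\exp(n^{1/2-\eta})$ facets always has a $2$-equilateral set of
superpolynomial size on its sphere. With $\exp(n^{1/2+o(1)})$ facets such
sets may be limited to $n+1$ points (take $k=1$).

(3) Theorem 3 says nothing about equilateral sets that lie in no ball of
radius half their diameter. We do not know whether such sets give
$e(X)\ge\exp(cn/\log(4M/n))$ for all $n$-dimensional subspaces of
$\ell_\infty^M$. This would extend Corollary 1 to polytopes with
$\exp(cn/\log n)$ facets.

\begin{thebibliography}{99}

\bibitem{AAK} K. Adiprasito, S. Avvakumov and R. Karasev, \emph{A
subexponential size triangulation of $\R P^n$}, arXiv:2009.02703.

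\bibitem{AHHM} N. Alon, S. Hanneke, R. Holzman and S. Moran, \emph{A theory
of PAC learnability of partial concept classes}, Proc. 62nd IEEE Symposium
on Foundations of Computer Science (FOCS 2021).

\bibitem{FLM} T. Figiel, J. Lindenstrauss and V. Milman, \emph{The
dimension of almost spherical sections of convex bodies}, Acta Math.
\textbf{139} (1977), 53--94.

\bibitem{Fr} N. Frankl, \emph{Large equilateral sets in subspaces of
$\ell_\infty^n$ of small codimension}, arXiv:2005.04256.

\bibitem{FHMNV} F. Frick, K. Hosseini, E. Myzelev, A. Narnapatti and
A. Vasileuski, \emph{Superpolynomial lower bounds for vertex numbers of
real projective space triangulations via a topological
Figiel--Lindenstrauss--Milman theorem}, arXiv:2609.10402.

\bibitem{Ko} T. Kobos, \emph{Equilateral dimension of some classes of
normed spaces}, arXiv:1305.6288.

\bibitem{Li} N. Littlestone, \emph{Learning quickly when irrelevant
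attributes abound: a new linear-threshold algorithm}, Machine Learning
\textbf{2} (1988), 285--318.

\bibitem{Ma} V.V. Makeev, \emph{Equilateral simplices in normed 4-space},
Zap. Nauchn. Sem. POMI \textbf{329} (2005), 88--91.

\bibitem{MeV} S. Mendelson and R. Vershynin, \emph{Remarks on the geometry
of coordinate projections in $\R^n$}, arXiv:math/0306314.

\bibitem{MV} S.K. Mercourakis and G. Vassiliadis, \emph{Equilateral sets in
infinite dimensional Banach spaces}, Proc. Amer. Math. Soc. \textbf{142}
(2014), 205--212.

\bibitem{Mi} J. Milnor, \emph{Morse Theory}, Annals of Mathematics Studies
51, Princeton University Press, 1963.

\bibitem{Pa} A. Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de
Banach}, Hermann, Paris, 1985.

\bibitem{Pe} C.M. Petty, \emph{Equilateral sets in Minkowski spaces}, Proc.
Amer. Math. Soc. \textbf{29} (1971), 369--374.

\bibitem{SV} K.J. Swanepoel and R. Villa, \emph{A lower bound for the
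equilateral number of normed spaces}, Proc. Amer. Math. Soc. \textbf{136}
(2008), 127--131.

\bibitem{Ya} K. Yang, \emph{Petty's equilateral-set conjecture in dimension
five}, arXiv:2610.39967.

\end{thebibliography}
\end{document}
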